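# Singular scaling spectrum in marginally aperiodic Ising systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** — We study the Ising quantum chain whose couplings follow any primitive substitution sequence with marginal fluctuations. Its critical exponents are known from renormalization, with $z=x_{ms}+\overline{x}_{ms}$. Here the whole low-energy spectrum is obtained in the scaling limit, as that of a Dirac system with self-similar coefficients. The integrated density of states behaves as $\epsilon^{1/z}G(\ln\epsilon)$. We prove that, whenever the fluctuations are unbounded, this function is a devil's staircase which grows only on a Cantor set of zero Lebesgue measure. The amplitudes of the low-temperature specific heat, the surface autocorrelation function and the surface magnetization therefore contain infinitely many harmonics, however weak the modulation. The surface exponents are recovered from products of ratios of excitation energies. The results also cover marginal eigenvalues which are not roots of unity, for which the rescaled spectrum may fill a circle instead of converging.

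## 1. Introduction.

According to Luck's criterion [1], a layered aperiodic modulation of the two-dimensional Ising model is marginal when its wandering exponent vanishes. Berche, Berche and Turban [2] studied three such modulations: the period-doubling (PD), paper-folding (PF) and three-folding (TF) sequences. Their numerical results showed that the excitations of the quantum chain scale as $L^{-z}$, where $z$ is the sum of the two surface magnetic exponents.

This relation was then derived by exact decimation for particular sequences [3, 4]. Hermisson, Grimm and Baake [5] and Hermisson and Grimm [6] extended it to general substitution rules. These treatments expand about a fixed point or a cycle of the reduced couplings, which does not exist when the marginal eigenvalue is not a root of unity.

Less is known about the amplitudes. Log-periodic oscillations were seen in [2] in the surface correlations of the PD and TF chains, but not for PF, and their systematic study was left open. Karevski and Turban [7] calculated the oscillations of the surface magnetization for two surface perturbations, and stressed that discrete scale invariance does not guarantee oscillations. For the related problem of strings with Cantor-type weights, non-constancy of the amplitude has been proved in special classes [8].

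The spectrum of the infinite lattice chain is known to have zero measure [9]. This does not decide the question, because the gaps may close in the scaling limit. The Fibonacci chain, for example, has a Cantor spectrum but equidistant low-lying levels [5].

In the present work we show that in the marginal case the gaps survive and fill almost all of the scaled energy axis. The proof adapts Kotani's theory [10] and its use for subshifts [11–13] to a system with singular coefficients. Section 2 fixes the notation. Section 3 gives the scaling limit, the main result (theorem 3) and its consequences. Two technical lemmas are proved in the appendices.

## 2. Ising quantum chain and marginal sequences.

**2.1** THE CHAIN AS A STRING. — In the extreme anisotropic limit the layered model is described by

$$\mathcal H=-\frac12\sum_k\left(\sigma^z_k+\lambda_k\sigma^x_k\sigma^x_{k+1}\right).$$

For $L$ spins with free ends, the fermion excitations $\epsilon_1<\epsilon_2<\cdots$ solve [14]

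$$\epsilon\Psi(k)=-\Phi(k)-\lambda_k\Phi(k+1),\qquad \epsilon\Phi(k)=-\lambda_{k-1}\Psi(k-1)-\Psi(k),$$

with $\Psi(0)=\Phi(L+1)=0$. Put $W_k=\sum_{j\le k}\ln\lambda_j$, $p_k=(-1)^ke^{W_{k-1}}\Phi(k)$ and $q_k=(-1)^ke^{-W_{k-1}}\Psi(k)$. Then

$$q_k-q_{k-1}=-\epsilon\,e^{-2W_{k-1}}p_k,\qquad p_{k+1}-p_k=\epsilon\,e^{2W_{k-1}}q_k .$$

This is a special case of the Dirac system

$$dp=E\,q\,dA,\qquad dq=-E\,p\,dB, \tag{1}$$

where $A$ and $B$ are positive measures without atoms. It suffices to give site $k$ an interval, with $B$-mass $e^{-2W_{k-1}}$ on its first half and $A$-mass $e^{2W_{k-1}}$ on its second half.

We call $(A,B)$ a *string*. Its *levels* are the energies $E>0$ for which a solution has $q=0$ at the left end and $p=0$ at the right end. The number of levels not exceeding $E$ is written $\mathcal N(E)$. Three elementary facts will be used.

(a) A *boost* $(A,B)\to(cA,B/c)$ multiplies $p/q$ by $c$ and leaves the levels unchanged. Dividing both measures by $c$ multiplies the levels by $c$.

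(b) The solutions are series of iterated integrals with factorially decreasing terms. If the distribution functions of $A$ and $B$ converge uniformly, so do the solutions, locally uniformly in $E$.

(c) The angle defined by $\tan\vartheta=-q/p$ obeys $d\vartheta=E(\sin^2\vartheta\,dA+\cos^2\vartheta\,dB)$. Started from $0$, its final value increases strictly with $E$ and equals $(k-\frac12)\pi$ at the $k$th level. The flow preserves order and commutes with shifts by $\pi$, so cutting a string in two changes the total count by at most $2$. If both measures charge every interval, $\vartheta$ crosses a quadrant on any given subinterval for large $E$, and there are infinitely many levels.

Below, $f\simeq g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two positive constants.

**2.2** SUBSTITUTION SEQUENCES AND EXPONENTS. — Let $\mathcal S$ be a primitive substitution on a finite alphabet. A word is *legal* if it occurs in some $\mathcal S^n(a)$. The set $X$ of two-sided sequences with legal subwords is minimal and uniquely ergodic [15].

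For a function $f$ of the letters, $f(\pi)$ denotes its sum over the word $\pi$. The substitution matrix acts by $(Mf)(a)=f(\mathcal S(a))$. Let $\Lambda>1$ be its leading eigenvalue and $\rho_a$ the letter frequencies. Define the lengths $\ell_a$ by $M\ell=\Lambda\ell$ and $\sum_a\rho_a\ell_a=1$.

For a sequence $u$ the couplings are $\lambda_k=\exp[y(u_k)+t]$. Our only assumption is that

$$M^ny\ \text{ remains bounded as } n\to\infty. \tag{2}$$

It implies $\sum_a\rho_ay(a)=0$, so $t=0$ is the critical point. We take $t=0$ unless otherwise stated. Condition (2) holds for all critical couplings when the non-leading eigenvalues have modulus at most one, with no Jordan block on the unit circle. The fluctuations are called *bounded* if $y(\pi)$ is bounded over legal words, and *unbounded* otherwise.

Let $V$ be the real space spanned by the eigenvectors of $M$ with eigenvalues of modulus one. On $V$, $M$ is an isometry for a suitable Euclidean norm. By (2), there are $v\in V$ and $\kappa<1$ with $M^ny=M^nv+O(\kappa^n)$. Let $\mathbb T$ be the closure of the orbit $\{M^nv\}$. It is compact, and it is finite when the marginal eigenvalues are roots of unity.

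As in [5], introduce the matrices

$$P(f)_{ab}=\sum_{\mathcal S(a)=\pi b\pi'}e^{2f(\pi)} .$$

The total $A$-mass of the chain $\mathcal S^n(a)$ is the component $a$ of $P(M^{n-1}y)\cdots P(y)\mathbf 1$. The $B$-mass follows on changing $y$ into $-y$.

**Lemma 1.** *There are constants $\mu_\pm>0$ and continuous positive vectors $\alpha(w)$, $\beta(w)$, $w\in\mathbb T$, such that*

$$P(w)\alpha(w)=\mu_+\alpha(Mw),\qquad P(-w)\beta(w)=\mu_-\beta(Mw), \tag{3}$$

$$A(\mathcal S^na)\simeq\mu_+^n\alpha_a(M^nv),\qquad B(\mathcal S^na)\simeq\mu_-^n\beta_a(M^nv). \tag{4}$$

The proof is in appendix A. By Peschel's formula [16], the critical magnetizations on the left and right surfaces are $B^{-1/2}$ and, up to a bounded factor, $A^{-1/2}$. Their exponents are therefore

$$x_{ms}=\frac{\ln\mu_-}{2\ln\Lambda},\qquad \overline x_{ms}=\frac{\ln\mu_+}{2\ln\Lambda}.$$

We set $z=x_{ms}+\overline x_{ms}$ and $\mu=(\mu_+\mu_-)^{1/2}=\Lambda^z$. Table I gives the values for the sequences of [2], all of which have $z>1$ when $r\ne1$.

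Table I. — *The three sequences of [2], with modulation factor $r$. For PF, the letters $a,b$ carry the modified coupling.*

| | substitution | $\Lambda$ | $\mathbb T$ | $\mu_-$ | $\mu_+$ |
|---|---|---|---|---|---|
| PD | $1\to10,\ 0\to11$ | 2 | two points | $r^{1/3}+r^{-1/3}$ | $r^{1/3}+r^{-1/3}$ |
| PF | $a\to ab,\ b\to cb,\ c\to ad,\ d\to cd$ | 2 | one point | $1+r^{-1}$ | $1+r$ |
| TF | $0\to010,\ 1\to011$ | 3 | one point | $2+r$ | $2+r^{-1}$ |

## 3. Scaling spectrum and critical amplitudes.

**3.1** CONTINUUM LIMIT. — For $w\in\mathbb T$ and a letter $a$, we construct a string on $[0,\ell_a]$, called the *tile* $(a,w)$. Divide the interval into *cells* of depth $n$, one for each letter of $\mathcal S^n(a)$. The letter $b$ preceded by the word $\pi$ receives the length $\Lambda^{-n}\ell_b$ and the masses

$$A=\mu_+^{-n}e^{2w_n(\pi)}\alpha_b(w_n),\qquad B=\mu_-^{-n}e^{-2w_n(\pi)}\beta_b(w_n),\qquad w_n=M^{-n}w. \tag{5}$$

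By (3), these masses are consistent between depths. After a fixed number of steps each cell has split into at least two cells, each holding a fraction of its mass that is bounded below. The cell masses thus tend to zero uniformly. Hence $A$ and $B$ have no atoms, charge every interval and depend continuously on $w$. The first cell shows that $\mu_\pm>1$.

For a word or a sequence $u$, the string $(u,w)$ is obtained by juxtaposing the tiles $(u_j,w)$, the boost being multiplied by $e^{2w(u_j)}$ after each tile. Equation (5) gives the following *self-similarity*: dividing lengths, $A$ and $B$ by $\Lambda^n$, $\mu_+^n$ and $\mu_-^n$ transforms $(\mathcal S^nu,w)$ into $(u,M^nw)$.

There is a constant $C$ such that, for every interval $I$ of every string $(u,w)$ with $u\in X$,

$$C^{-1}|I|^{2z}\le A(I)B(I)\le C|I|^{2z}. \tag{6}$$

Indeed, each $u\in X$ is a shift of some $\mathcal S^nu'$. Self-similarity therefore reduces (6) to an interval which contains one tile and meets a bounded number of tiles.

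Let $e_k(a,w,\hat t)$ be the levels of the tile $(a,w)$ when its measures are replaced by $e^{2\hat ts}dA(s)$ and $e^{-2\hat ts}dB(s)$.

**Theorem 1.** *For the chain $\mathcal S^n(a)$ with $t=\hat t\Lambda^{-n}$, and for every $k$,*

$$\Lambda^{nz}\epsilon_k-e_k(a,M^nv,\hat t)\to0 .$$

*One has $z=1$ if the fluctuations are bounded, and $z>1$ otherwise.*

For finite $\mathbb T$ and $\hat t=0$, this is a rigorous form of the scaling law of [5, 6], with the coefficients identified.

*Proof.* Place the sites in the cells of depth $n$, and divide the lattice measures by $\mu_+^n$ and $\mu_-^n$. A cell of fixed depth $j$ contains a block $\mathcal S^{n-j}(b)$. By (4), its rescaled masses differ by $o(1)$ from (5) with $w=M^nv$. Since $j$ is arbitrary, the distribution functions differ by $o(1)$ uniformly.

Site $k$ lies at $s=k\Lambda^{-n}+o(1)$, so $t$ produces the factors $e^{\pm2\hat ts}$. Facts (a)–(c) and the compactness of $\mathbb T$ give the limit.

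With bounded fluctuations both masses are of order $L$, so $z=1$.

Suppose now that the fluctuations are unbounded. Let $V_0\subset V$ be the subspace of vectors with bounded sums over legal words. A legal word consists of a bounded number of blocks $\mathcal S^j(b)$ of each order $j$, so $y-v$ has bounded sums and $v\notin V_0$. Since $V_0$ is invariant under the isometry $M$, it does not meet $\mathbb T$.

By compactness there is then a depth $n_1$ at which the ratio $A/B$ in (5) is not the same in all cells, for every tile. The Cauchy–Schwarz inequality is strict, uniformly in the tile:

$$\sum_{\text{cells}}\sqrt{AB}\le(1-c)\sqrt{A(\text{tile})B(\text{tile})},\qquad c>0 .$$

On iteration, the sum at depth $jn_1$ is $O((1-c)^j)$. By (5) it is of order $(\Lambda/\mu)^{jn_1}$. Hence $\mu>\Lambda$, that is, $z>1$. ∎

**3.2** DENSITY OF STATES. — Let $N(\epsilon)$ be the number per site of excitations below $\epsilon$ in the infinite critical chain. Let $N_w(E)$ be the number of levels per unit length for the strings $(u,w)$.

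**Theorem 2.** *The function $N_w(E)$ is positive and continuous on $\mathbb T\times(0,\infty)$, and*

$$N_{Mw}(\mu E)=\Lambda N_w(E). \tag{7}$$

*As $\epsilon\to0$,*

$$N(\epsilon)\simeq N_v(\epsilon)=\epsilon^{1/z}G(\ln\epsilon). \tag{8}$$

*The amplitude $G$ has period $n_0z\ln\Lambda$ if $M^{n_0}v=v$, and is quasiperiodic in general. For any bounded interval $I$ of a string $(u,w)$,*

$$\mathcal N_I(E)\simeq|I|\,N_w(E)\qquad(E\to\infty). \tag{9}$$

*Proof.* A legal word of $L$ letters splits into blocks $\mathcal S^j(a)$, numbering $\rho_a\Lambda^{-j}L+o(L)$, and a bounded remainder. Fact (c) shows that the densities exist and that

$$\Big|N(\epsilon)-\Lambda^{-j}\sum_a\rho_a\mathcal N_{\mathcal S^j(a)}(\epsilon)\Big|\le2\Lambda^{-j},\qquad
\Big|N_w(E)-\Lambda^{-j}\sum_a\rho_a\mathcal N_{(a,M^jw)}(\mu^jE)\Big|\le2\Lambda^{-j}. \tag{10}$$

The convergence to $N_w(E)$ is uniform in the word, in $w$ and in bounded $E$.

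The second inequality gives (7). It gives positivity, because the counts exceed $2$ for large $j$. It also gives continuity, because each count may be replaced by $\vartheta/\pi$ with an error of at most $\frac12$.

For $E\in[1,\mu]$ and large $n$, the proof of theorem 1 shows that $\mathcal N_{\mathcal S^{n+j}(a)}(\mu^{-n}E)$ and $\mathcal N_{(a,M^{n+j}v)}(\mu^jE)$ differ by at most $1$. By (10),

$$\limsup_{n\to\infty}\ \sup_{E\in[1,\mu]}\big|\Lambda^nN(\mu^{-n}E)-N_{M^nv}(E)\big|\le5\Lambda^{-j}$$

for every $j$. Together with (7), this proves (8).

The continuous function $e^{-\xi/z}N_w(e^\xi)$ is invariant under $(w,\xi)\to(Mw,\xi+\ln\mu)$, and $M$ rotates $\mathbb T$. This gives the statement on $G$.

Finally, write $E=\mu^jE_0$ with $E_0\in[1,\mu]$. By self-similarity, $\mathcal N_I(E)$ is the count at $E_0$ for an interval of length $\Lambda^j|I|$ with parameter $M^{-j}w$. Uniform convergence and (7) give (9). ∎

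**3.3** CANTOR SPECTRUM. — We come to the main result.

**Theorem 3.** *Suppose that the fluctuations are unbounded. For every $w\in\mathbb T$, the continuous function $N_w$ is locally constant on an open set of full Lebesgue measure. Its points of increase form a Cantor set of measure zero. In particular, the amplitude $G$ in (8) is never constant and is not a trigonometric polynomial.*

*Proof.* Fix $w$. Let $T_a(E)$ be the transfer matrix of (1) across the tile $(a,w)$. Removing the boost after each tile gives the matrices $\mathrm{diag}(e^{-w(a)},e^{w(a)})\,T_a(E)$. They define a locally constant cocycle over $X$, with values in $SL(2,\mathbb R)$ for real $E$. Let $\gamma(E)\ge0$ be its Lyapunov exponent, and let $\mathcal Z=\{E\in\mathbb R:\gamma(E)=0\}$.

*Step 1: $N_w$ is locally constant outside $\mathcal Z$.* For a locally constant $SL(2,\mathbb R)$ cocycle over a primitive substitution subshift, the limit defining $\gamma$ is uniform on $X$ ([12], theorem 1). If moreover $\gamma>0$, the cocycle is uniformly hyperbolic [11]. It then remains so on an interval $J$ around the given energy, with an invariant direction which is continuous in $(u,E)$.

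Shrink $J$ so that this direction turns by less than $\pi/4$ on $J$, for every $u$. Follow the angle $\vartheta$ along the invariant direction through any number of tiles. Its initial and final values are continuous in $E$, so each varies by less than $\pi/4$ on $J$. Boosts preserve the quadrants. By (c), the number of levels in $J$ is therefore bounded independently of the number of tiles, and $N_w$ is constant on $J$.

It remains to show that $\mathcal Z$ has measure zero. Suppose that it does not. Call a *copy* any translate of a string $(u,w)$ with $u\in X$. Two copies *agree* on an interval if their measures coincide there after a boost.

*Step 2: copies which agree on $(-\infty,s]$ agree everywhere.* Let $m_-$ and $m_+$ be the Weyl functions of the half-strings to the left and to the right of $s$. They are defined in appendix B, where it is shown that, for every copy,

$$m_-(E+i0)=-\overline{m_+(E+i0)}\qquad\text{for almost every }E\in\mathcal Z. \tag{11}$$

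After the boost, our two copies have the same $m_-$. Their functions $m_+$ then have the same boundary values on a set of positive measure, so they coincide.

By the uniqueness theorem of Krein and de Branges [17], $m_+$ determines the half-string up to an increasing change of variable $h$. The pieces $I$ and $h(I)$ have the same levels. Equation (9) gives $|h(I)|=|I|$, so $h$ is the identity.

*Step 3: there is an integer $K$ such that no copy is periodic, up to boosts, over $K$ consecutive periods.* In such a stretch the masses of successive periods are geometric, with ratios $e^{2\delta}$ for one measure and $e^{-2\delta}$ for the other, $\delta\ge0$. Applying (6) to one period and to $n$ periods gives

$$C^{-2}n^{2z}\le\left(\frac{\sinh n\delta}{\sinh\delta}\right)^2\le C^2n^{2z}\qquad(n\le K),$$

where the middle term is $n^2$ if $\delta=0$.

Since $z>1$, we can choose $n_2$ with $(n_2\sinh1)^2<C^{-2}n_2^{2z}$. The lower bound at $n=n_2$ forces $\delta>1/n_2$. At $n=K$ the middle term then exceeds $e^{2(K-1)/n_2}$, which violates the upper bound for large $K$.

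*Step 4: there is a length $D$ such that copies which agree on $[s-D,s]$ agree on $[s-D,s+1]$.* Otherwise take a sequence of counterexamples with $D\to\infty$. Translate each pair so that the last tile endpoint of the first copy not beyond $s$ is at $0$. The pairs agree on longer and longer intervals ending at $0$, but not on $I_0=[-1,1+\max_a\ell_a]$.

Along a subsequence, the letters of both copies are eventually constant on each bounded window. The position $s_j$ of a tile endpoint of the second copy may also be assumed to converge.

For large $i$ and $j$ the two first copies agree on $[-2,0]$, and hence so do the two second copies. On this window the latter are translates of each other by $s_i-s_j$. A small nonzero difference would produce $K$ periods, so step 3 gives $s_i=s_j$.

The pairs are thus eventually constant on each bounded window. Their limit agrees on $(-\infty,0]$ but not on $I_0$, contradicting step 2.

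*Step 5.* Every legal word occurs twice in any $u\in X$. Some copy therefore agrees with a nontrivial translate of itself on an interval of length $D$. By step 4 they agree on a half-line, contradicting step 3.

Thus $\mathcal Z$ has measure zero. The set of points of increase of $N_w$ is closed, is contained in $\mathcal Z$, and has no isolated point since $N_w$ is continuous. If $G$ were a trigonometric polynomial, $N_v$ would be analytic, and could not be constant on an interval. ∎

By (9), the levels of a tile satisfy $N_w(e_k)\simeq k/\ell_a$. Hence $e_k\asymp k^z$, but $e_k/k^z$ has no limit when $z>1$.

**3.4** OSCILLATING AMPLITUDES. — Let $c(T)$ be the specific heat per site of the critical quantum chain at temperature $T$. For the semi-infinite chain whose sequence $u$ is a fixed point of $\mathcal S$, let $G^s_\sigma(\tau)$ be the critical surface autocorrelation function and $m_s(t)$ the surface magnetization.

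**Corollary.** *As $T\to0$, $\tau\to\infty$ and $t\to0^+$,*

$$c(T)\simeq T^{1/z}F_1(\ln T),\qquad G^s_\sigma(\tau)\simeq\tau^{-2x_{ms}/z}F_2(\ln\tau),\qquad m_s^{-2}(t)\simeq t^{-2x_{ms}}F_3(\ln t),$$

*with positive periodic or quasiperiodic amplitudes. If the fluctuations are unbounded, each $F_i$ has infinitely many nonzero Fourier coefficients.*

*Proof.* We have $c(T)=\int f(\epsilon/T)\,dN(\epsilon)$ with $f(x)=x^2/[4\cosh^2(x/2)]$. After an integration by parts, (8) and dominated convergence allow us to replace $N$ by $N_v$. The Fourier coefficient of $G$ at frequency $\Omega$ is then multiplied by

$$s\int_0^\infty x^{s-1}f(x)\,dx=s\,\Gamma(s+2)(1-2^{-s})\,\zeta(s+1),\qquad s=\frac1z+i\Omega .$$

This factor never vanishes for $\mathrm{Re}\,s>0$. So $F_1$ and $G$ have the same harmonics, and theorem 3 applies.

Next, $G^s_\sigma(\tau)=\int e^{-\tau\epsilon}dR(\epsilon)$, where $R$ is the spectral measure with weights $\Phi^2(1)$ [2]. It is related to the Weyl function at the surface by $m_+(E)=\int E\,dR(\epsilon)/(\epsilon^2-E^2)$. The rescaling of theorem 1 multiplies energies by $\mu^n$ and $R$ by $\mu_-^n$.

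Since $u=\mathcal S^nu$, the rescaled string approaches $(u,M^nv)$ on every bounded interval. The contraction property of appendix B shows that the Weyl functions approach each other as well. So do the spectral measures, with $\int dR/(1+\epsilon^2)$ bounded, which suffices for the Laplace transforms. By self-similarity,

$$G^s_\sigma(\tau)\simeq\int e^{-\tau E}\,dR_v(E),$$

where $R_v$ is the spectral measure of $(u,v)$. The form of $F_2$ follows as for $G$.

If $F_2$ had finitely many harmonics, uniqueness of the Laplace transform would give $R_v$ a nonzero analytic density. However, $R_v$ is the limit of the spectral measures of finite pieces, which have a bounded number of atoms in the interval $J$ of step 1. So $R_v$ has finite support in $J$, a contradiction.

Finally, $m_s^{-2}=\sum_{j\ge0}e^{-2W_j-2tj}$ [16], with $W_j$ taken at the critical point. By (4) the partial sums are $O(j^{2x_{ms}})$, which controls the tail. The same rescaling gives $m_s^{-2}\simeq\int e^{-2ts}dB(s)$ for the string $(u,v)$.

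If $F_3$ had finitely many harmonics, $B$ would have an analytic density, positive on some interval. Inside it, (6) would give $A(I)=O(|I|^{2z-1})$. Since $z>1$, $A$ would vanish there, which is false. ∎

The PF correlation function thus oscillates for every $r\ne1$. A harmonic of $R_v$ enters $F_2$ with a factor $\Gamma(1+2x_{ms}/z+i\Omega)$, which decreases exponentially with $\Omega$. For PF the basic frequency is $2\pi/(z\ln2)$, the largest of the three at equal $z$. This may explain why no oscillation was seen in [2].

**3.5** GAP–EXPONENT RELATIONS. — As noted in [2], the conformal relations between gaps and exponents are lost when $z>1$. They can be replaced by product formulas.

Let $e_k$ be the levels of a tile, and $f_k$ those with $p=0$ at both ends. The $f_k$ are the scaling limits of the excitations when the first spin is fixed, as in theorem 1. The two sets interlace: $e_k<f_k<e_{k+1}$.

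**Theorem 4.** *As $k\to\infty$,*

$$\prod_{j\le k}\frac{f_j}{e_j}\asymp k^{\overline x_{ms}},\qquad \prod_{j\le k}\frac{e_{j+1}}{f_j}\asymp k^{x_{ms}} .$$

*Proof.* Let $m(E)=-p/q$ at the left end, for the solution with $p=0$ at the right end. Here $p$ and $q$ are entire functions of exponential type, respectively odd and even. Hadamard's theorem gives

$$m(E)=\alpha_a(w)\,E\prod_j\frac{1-E^2/f_j^2}{1-E^2/e_j^2}. \tag{12}$$

For $\omega=\mu^n\omega_0$ with $\omega_0\in[1,\mu]$, self-similarity expresses $m(i\omega)$ as $(\mu_-/\mu_+)^{n/2}$ times the same function for the string $(\mathcal S^na,M^{-n}w)$ at $i\omega_0$. The latter stays in a compact subset of the upper half-plane (appendix B). Hence $|m(i\omega)|\asymp\omega^{(x_{ms}-\overline x_{ms})/z}$, and (12) gives

$$\sum_j\int_{e_j}^{f_j}\frac{2\omega^2}{\omega^2+E^2}\,\frac{dE}{E}=\frac{2\overline x_{ms}}{z}\ln\omega+O(1).$$

The intervals are disjoint. Replacing the kernel by $2$ for $E<\omega$ and by $0$ for $E>\omega$ therefore changes the sum by at most $2\ln2$. Taking $\omega=f_k\asymp k^z$ proves the first relation. The second follows because the two products multiply to $e_{k+1}/e_1\asymp k^z$. ∎

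**3.6** A SEQUENCE WITHOUT FIXED POINT. — Consider the Salem substitution [18]

$$1\to12,\qquad2\to14,\qquad3\to2,\qquad4\to3 .$$

Its characteristic polynomial is $x^4-x^3-x^2-x+1$, with roots $\Lambda$, $\Lambda^{-1}$ and $e^{\pm i\varphi}$, where $2\cos\varphi=(1-\sqrt{13})/2$. The last two are algebraic conjugates of $\Lambda$, so they are not roots of unity. All critical couplings satisfy (2), and $\mathbb T$ is a circle when $v\ne0$.

For this sequence $V_0=\{0\}$. To see it, note that $\mathcal S^j(1)$ begins with $121$ for $j\ge2$. Hence $\mathcal S^{n_1}(12)\cdots\mathcal S^{n_k}(12)$ is legal whenever $n_i\ge n_{i+1}+2$. The sum of a nonzero $w\in V$ over this word is $\sum_i\mathrm{Re}(c\,e^{in_i\varphi})$. Here $c\neq0$, because a nonzero eigenvector has $f(12)=e^{i\varphi}f(1)\ne0$. A suitable choice of the $n_i$ makes the sum arbitrarily large.

Thus $z>1$ for $v\ne0$, and all the preceding results apply.

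Moreover, the levels $(e_k,f_k)_{k\ge1}$ of the tile $(a,w)$ determine $w\in\mathbb T$. Suppose that $w$ and $w'$ give the same levels. By (12) and the uniqueness theorem, the two tiles differ by a boost and a change of variable. Applying (9) to the whole tile and then to its subintervals shows that this change is the identity.

By (5), the sums of $M^{-n}(w-w')$ over the prefixes of $\mathcal S^n(a)$ are then bounded uniformly in $n$. Choosing values of $n$ for which $M^{-n}$ tends to the identity on $V$, we get $w-w'\in V_0$. Hence $w=w'$.

The limit points of the rescaled spectra, taken for the two boundary conditions together, therefore form a circle. They converge along no arithmetic progression of $n$, although each excitation stays of exact order $L^{-z}$.

## 4. Conclusion.

For primitive substitutions satisfying (2) there are only two possibilities. Either the fluctuations are bounded and $z=1$, or $z>1$ and the scaling limit has a Cantor spectrum of zero measure.

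In the second case the low-energy density of states, the low-temperature specific heat, the surface autocorrelation function and the surface magnetization never follow pure power laws. This holds for the three sequences of [2] at every $r\ne1$. The sum rule $z=x_{ms}+\overline x_{ms}$ remains valid when the renormalization flow has no fixed point, and each of its terms can be read from the spectrum.

We have not shown that the amplitude of the bulk specific heat oscillates as a function of $t$. The Hausdorff dimension of the limiting spectrum also remains to be determined.

## Appendix A.

### Proof of lemma 1.

It suffices to treat $A$. For $w\in V$ put $Z_n(w)=P(M^{-1}w)\cdots P(M^{-n}w)\mathbf 1$, and let $\alpha_n$ be $Z_n$ normalized to unit sum.

Choose $n_3$ with $M^{n_3}>0$. A product of $n_3$ matrices $P$ with bounded arguments has entries bounded above and away from zero. It therefore contracts Hilbert's projective metric uniformly [19]. Hence $\alpha_n$ converges exponentially fast, uniformly on bounded sets, to a positive vector $\alpha_\infty$, and

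$$P(w)\alpha_\infty(w)=e^{\chi(w)}\alpha_\infty(Mw).$$

Each component of $Z_n$ is a sum of exponentials of linear forms in $w$. These forms have norm $O(n)$, since a prefix of $\mathcal S^n(a)$ consists of $O(n)$ blocks $\mathcal S^j(b)$. The derivatives of order $j$ of the logarithm of such a sum are cumulants, of size $O(n^j)$. Interpolating between these bounds and the exponential bound on $\alpha_{n+1}-\alpha_n$ gives convergence in every $C^j$ norm. So $\chi$ is smooth.

Write $v=\sum_{j=1}^d\mathrm{Re}\,v_j$, where the $v_j$ are nonzero eigenvectors with distinct eigenvalues $\zeta_j$, one from each conjugate pair that occurs. On the torus $|\omega_j|=1$, expand

$$\chi\Big(\sum_j\mathrm{Re}\,\omega_jv_j\Big)=\sum_{k\in\mathbb Z^d}c_k\,\omega^k .$$

The $c_k$ decrease faster than any power. The $\zeta_j$ are algebraic, so Baker's theorem [20] gives constants $c,c'>0$ with $|\zeta^k-1|\ge c(1+|k|)^{-c'}$ whenever $\zeta^k\ne1$. We may therefore define

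$$g=\sum_{\zeta^k\ne1}\frac{c_k\,\omega^k}{\zeta^k-1},\qquad \ln\mu_+=\sum_{\zeta^k=1}c_k .$$

The closure of $\{\zeta^n\}$ is in one-to-one correspondence with $\mathbb T$. On it $g$ is real and continuous, and $g(Mw)-g(w)=\chi(w)-\ln\mu_+$. Thus $\alpha=c_0e^g\alpha_\infty$ satisfies (3) for any $c_0>0$.

Now put $r_n(a)=\mu_+^{-n}A(\mathcal S^na)/\alpha_a(M^nv)$. Componentwise,

$$r_{n+1}=\big(1+O(\kappa^n)\big)\,\Pi_nr_n,\qquad \Pi_n(a,b)=\frac{P(M^nv)_{ab}\,\alpha_b(M^nv)}{\mu_+\,\alpha_a(M^{n+1}v)} .$$

The matrices $\Pi_n$ are stochastic by (3), and products of $n_3$ of them have entries bounded below. So $r_n$ stays between two positive constants, and the differences between its components decrease exponentially. The increments $r_{n+1}-r_n$ are then summable, and $r_n$ tends to a positive constant vector. Choosing $c_0$ so that this constant is $1$ gives (4).

## Appendix B.

### Weyl functions and proof of (11).

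The argument is Kotani's [10], written here for the system (1).

Let $\eta=\mathrm{Im}\,E>0$ and $m=p/q$. Then

$$dm=E(dA+m^2dB),\qquad d\,\mathrm{Im}(p\bar q)=\eta\,\big(|q|^2dA+|p|^2dB\big). \tag{B.1}$$

Crossing a tile from left to right thus maps the closed upper half-plane into a compact subset of the open one. The same holds for $-m$ from right to left. By the Schwarz–Pick lemma, these maps are uniform contractions.

The evolution from $-\infty$ therefore selects a unique solution $m=m_-$, and the evolution from $+\infty$ a unique solution $m=-m_+$. These Weyl functions are holomorphic in $E$, have positive imaginary part, and are continuous in $u$ and $w$. We put $\hat m_\pm=-1/m_\pm$.

Let $\langle\cdot\rangle$ denote the integral over the first tile, averaged over $X$. The increment across a tile of a continuous boost-invariant function has zero average.

For the two selected solutions, $|\mathrm{Im}(p\bar q)|$ grows at the rates $2\gamma$ and $-2\gamma$. By (B.1),

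$$2\gamma=\eta\left\langle\frac{dA}{\mathrm{Im}\,m_\pm}+\frac{dB}{\mathrm{Im}\,\hat m_\pm}\right\rangle. \tag{B.2}$$

Since $d\ln q=-Em\,dB$ and $w$ has zero mean, we also have $\gamma=\mathrm{Re}\,\phi$ with $\phi(E)=-E\langle m_-dB\rangle$.

Put $\Delta=m_-+m_+$, $\hat\Delta=\hat m_-+\hat m_+$ and $\dot m=\partial m_-/\partial E$. Equation (B.1) gives

$$d(\dot m/\Delta)=\frac{dA+m_-^2dB}{\Delta}+E\,\dot m\,dB .$$

The left-hand side has zero average, so $\phi'=\langle dA/\Delta+dB/\hat\Delta\rangle$. In particular $\partial_\eta\gamma=\mathrm{Im}(-\phi')>0$. Combining this with (B.2),

$$\frac\gamma\eta-\partial_\eta\gamma=\big\langle Q(m_-,m_+)\,dA+Q(\hat m_-,\hat m_+)\,dB\big\rangle,\qquad
Q(a,b)=\frac{\mathrm{Im}(a+b)\,|a+\bar b|^2}{4\,\mathrm{Im}\,a\ \mathrm{Im}\,b\ |a+b|^2}. \tag{B.3}$$

Since $-\phi'$ has positive imaginary part, $\partial_\eta\gamma$ has a finite limit as $\eta\to0$ at almost every real energy. On $\mathcal Z$, upper semicontinuity gives $\gamma\to0$, so $\gamma/\eta$ has the same limit. For almost every $E\in\mathcal Z$, the averages in (B.2) therefore stay bounded and the right-hand side of (B.3) tends to zero.

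By Fatou's lemma and Fubini's theorem, for almost every $u$ and $A$-almost every point of the first tile, the boundary values $m_\pm(E+i0)$ are non-real and satisfy $Q=0$ almost everywhere on $\mathcal Z$. This is (11). Real transfer matrices carry the relation to every other point of the same string.

It remains to pass from almost every $u$ to every $u$; we use harmonic measure, as in [21]. Let $H$ be the harmonic extension to the upper half-plane of a continuous function with compact support. Then $H(m_-)-H(-\overline{m_+})$ is a bounded harmonic function of $E$ which depends continuously on $u$. Its boundary values thus depend continuously on $u$ in the weak-$*$ topology.

They vanish on $\mathcal Z$ for a set of $u$ which is dense, by minimality, and hence for all $u$. A countable family of functions $H$ separates the points of the closed half-plane, which completes the proof.
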